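\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\proof}{\centerline{\bf Proof:}\nopagebreak\smallskip}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Integrable equations of the dispersionless Hirota type in any dimension and Pfaffian hypersurfaces in the Lagrangian Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the equations $F(u_{ij})=0$ in any number $d$ of independent variables which have an irreducible dispersion relation and are integrable by the method of hydrodynamic reductions. The answer depends on the rank $r$ of the symbol. For $r=3$ the equation is equivalent to a three-dimensional one. For $r\geq 5$ it is linearisable, which proves a conjecture of Ferapontov, Kruglikov and Novikov. For $r=4$ it is a travelling wave reduction of the Pfaffian equation of Konopelchenko and Schief, and the $Sp(2d)$-classes of non-linearisable equations are in bijection with an explicit set of Kronecker normal forms of matrix pencils. The moduli space of integrable equations of rank four has dimension $2d^2-d-3$. It contains an open $Sp(2d)$-orbit if and only if $d$ is odd.
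\end{abstract}

\section{Introduction}

The subject of this paper is the class of equations of the dispersionless Hirota type,
\begin{equation}
F(U)=0, \qquad U=(u_{ij}),
\label{main}
\end{equation}
where $U$ is the Hessian matrix of a function $u(x^1,\dots,x^d)$, $d\geq 3$. It contains the dKP and Boyer-Finley equations in three dimensions, and the heavenly equations of self-dual gravity in four. A family of examples in higher dimensions is the TED equation of Konopelchenko and Schief \cite{KS},
\begin{equation}
\Pf\,(\varphi_{y^iz^j}-\varphi_{y^jz^i})_{i,j=1}^{2n}=0,
\label{TED}
\end{equation}
for a function $\varphi(y,z)$ of $2n+2n$ variables. Here $\Pf$ is the Pfaffian.

We work locally and over $\C$, with $F$ holomorphic. Symmetric matrices form a chart of the Lagrangian Grassmannian $\Lambda$, so that (\ref{main}) is a hypersurface $X\subset\Lambda$. Two equations are {\it equivalent} if an element of $Sp(2d)$ takes an open piece of one hypersurface to an open piece of the other. An equation is {\it linearisable} if it is equivalent to a linear one. The {\it symbol} of (\ref{main}) is the quadratic form $\sum_{i\leq j}F_{u_{ij}}\xi^i\xi^j$, and its rank $r$ at a generic point of $X$ is the {\it rank of the equation}. As in \cite{FHK}, the dispersion relation (the zero locus of the symbol) is assumed to be irreducible. This means that $r\geq 3$. We do not assume that $r=d$.

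The method of hydrodynamic reductions \cite{GT, FK} deals with multi-phase solutions $U=U(R^1,\dots,R^m)$ whose phases obey commuting systems
\begin{equation}
R^i_{x^a}=\mu^i_a(R)\,R^i_{x^1}, \qquad a=2,\dots,d.
\label{R}
\end{equation}

\noindent{\bf Definition} \cite{FK, FHK}. {\it The equation (\ref{main}) is integrable if, for every $m$, its $m$-component reductions depend on $(d-2)m$ arbitrary functions of one variable, that is, if the Gibbons-Tsarev system governing them is in involution.}

\medskip

\noindent This system is written out in Sect.~2.

For $d=3$, Ferapontov, Hadjikos and Khusnutdinova \cite{FHK} proved that integrable equations form a $21$-dimensional moduli space, on which $Sp(6)$ acts with an open orbit. Smith \cite{Smith} classified these equations by root types of binary octics. The generic one was parametrised by Odesskii and Sokolov \cite{OS}, and identified by Cl\'ery and Ferapontov \cite{CF} with the vanishing of an even theta constant of genus three.

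For $d=r=4$, Doubrov and Ferapontov \cite{DF} listed the integrable symplectic Monge-Amp\`ere equations. Ferapontov, Kruglikov and Novikov \cite{FKN} then showed that every integrable equation with $r=d\geq4$ is of the Monge-Amp\`ere type, which completes the case $d=r=4$. They left the classification in higher dimensions open, and conjectured that all integrable equations with $r=d\geq 5$ are linearisable \cite[Sect.~3.5]{FKN}. That conjecture says nothing about (\ref{TED}) and its reductions, whose symbols have rank at most four.

We solve the classification problem for all $d$ and all $r\geq3$. Call (\ref{main}) a {\it Pfaffian equation} if it has the form
\begin{equation}
\Pf\,\Theta(U)=0, \qquad \Theta(U)=C+AUB^t-BUA^t.
\label{Pf}
\end{equation}
Here $C$ is a constant skew-symmetric $2n\times2n$ matrix, and $A,B$ are constant $2n\times d$ matrices such that $(A\,|\,B)$ has independent rows. For $C=0$ this is the result of substituting the travelling wave $\varphi=u(A^ty+B^tz)$ into (\ref{TED}). The first result is Theorem~1 of Sect.~4:

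\begin{itemize}
\item {\bf An integrable equation is equivalent to a three-dimensional equation if $r=3$, to a Pfaffian equation if $r=4$, and to a linear equation if $r\geq5$.}
\end{itemize}

\noindent The last case contains the conjecture of \cite{FKN}. In the second case we obtain a list of normal forms without repetitions (Theorem~2 of Sect.~5):

\begin{itemize}
\item {\bf Non-linearisable integrable equations of rank four correspond bijectively, up to equivalence, to pencils of $2n\times d$ matrices, $n\geq 2$, of generic rank $2n$ and minimal rank greater than $n$.}
\end{itemize}

\noindent In particular, all of them come from (\ref{TED}). Konopelchenko and Schief had observed this for a number of known heavenly equations. Finally, the two theorems of \cite{FHK} on the moduli space extend to all dimensions as follows (Theorem~3 of Sect.~6):

\begin{itemize}
\item {\bf The moduli space of integrable equations of rank $r$ has dimension $(d+3)(d+4)/2$ for $r=3$, $2d^2-d-3$ for $r=4$, and $d(d+1)/2+rd-r(r-1)/2$ for $r\geq5$. It has an open $Sp(2d)$-orbit unless $r=4$ and $d$ is even.}
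\end{itemize}

In Sect.~2 the integrability conditions are reduced to one identity. Sect.~3 shows that Pfaffian equations satisfy it, and determines their second order jets. In Sect.~4 the poles of the identity lead to the classification. Normal forms and examples occupy Sect.~5, and the moduli spaces Sect.~6. The proofs use no computer algebra and do not rely on \cite{DF, FKN}. The three-dimensional theorems of \cite{FHK} are needed only for the case $r=3$ of Theorem~3.

\section{Derivation of the integrability conditions}

Let $E=\C^d$ be the space of covectors. For $\xi,\eta\in E$ write $\xi\eta$ for the symmetric matrix $\frac12(\xi\eta^t+\eta\xi^t)$. At a point of $X$ put
$$
g(\xi,\eta)=F'(\xi\eta), \qquad h=F'', \qquad \tau=F'''.
$$
Thus $g$ is the symbol, while $h$ and $\tau$ are multilinear forms on symmetric matrices. Let $T=\ker F'$ be the tangent space to $X$, let $K\subset E$ be the kernel of $g$, and let $Q=\{\xi: g(\xi,\xi)=0\}$. Orthogonality in $E$ refers to $g$. The cone $Q$ is irreducible, and a quadratic form vanishing on it is a multiple of $g$. Hence {\it the matrices $\xi^2$, $\xi\in Q$, span $T$}.

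For a multi-phase solution, the symmetry of the third derivatives of $u$ says that $\partial_iU=\partial U/\partial R^i$ is proportional to the square of the covector $(1,\mu^i_2,\dots,\mu^i_d)$. Rescaling this covector, we write $\partial_iU=\xi_i^2$ with $\xi_i\in Q$. Set
$$
g_{ij}=g(\xi_i,\xi_j), \qquad h_{ij}=h(\xi_i^2,\xi_j^2).
$$
As usual, the reduction is taken in general position: $g_{ij}\neq0$ for $i\neq j$. In particular, $\xi_i$ and $\xi_j$ are independent. The consistency condition $\xi_i\,\partial_j\xi_i=\xi_j\,\partial_i\xi_j$ then gives $\partial_j\xi_i=\beta_{ij}\xi_j$ with $\beta_{ij}=\beta_{ji}$. This implies that the systems (\ref{R}) commute, since $\partial_j\mu^i_a/(\mu^j_a-\mu^i_a)$ is independent of $a$. Differentiating $g_{ii}=0$ we find $h_{ij}+2\beta_{ij}g_{ij}=0$. The Gibbons-Tsarev system is therefore
\begin{equation}
\partial_iU=\xi_i^2, \qquad \partial_j\xi_i=\beta_{ij}\xi_j \quad (i\neq j), \qquad \beta_{ij}=\beta(\xi_i,\xi_j)=-\frac{h_{ij}}{2g_{ij}},
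\label{GT}
\end{equation}
with the constraints $F=0$, $g_{ii}=0$. Its compatibility conditions are the classical Darboux equations
\begin{equation}
\partial_l\beta_{ij}=\beta_{il}\beta_{jl}, \qquad i,j,l \ \ {\rm distinct}.
\label{Darboux}
\end{equation}

If (\ref{Darboux}) holds identically by virtue of (\ref{GT}), each $\xi_i\in Q$ can be prescribed freely along the $R^i$-axis. This gives $(d-1)m$ functions, of which $m$ are absorbed by reparametrisations of the $R^i$. Conversely, if these data are free, then (\ref{Darboux}) holds for an open set of initial values, and hence identically. Integrability is invariant under $Sp(2d)$, because this group preserves tangent vectors of rank one.

Apply $\partial_3$ to $h_{12}+2\beta_{12}g_{12}=0$, using
$$
\begin{array}{l}
\partial_3h_{12}=\tau(\xi_1^2,\xi_2^2,\xi_3^2)+2\beta_{13}h(\xi_1\xi_3,\xi_2^2)+2\beta_{23}h(\xi_2\xi_3,\xi_1^2),\\[1mm]
\partial_3g_{12}=h(\xi_1\xi_2,\xi_3^2)+\beta_{13}g_{23}+\beta_{23}g_{13}.
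\end{array}
$$
Comparison with (\ref{Darboux}) yields the following criterion.

\begin{proposition}
The equation (\ref{main}) is integrable if and only if, at all points of $X$ and for all $\xi_1,\xi_2,\xi_3\in Q$ with $g_{12}g_{13}g_{23}\neq0$,
\begin{equation}
\tau(\xi_1^2,\xi_2^2,\xi_3^2)+2\sum_{\rm cyclic}\Big(\beta_{12}\,h(\xi_1\xi_2,\xi_3^2)+\beta_{13}\beta_{23}\,g_{12}\Big)=0.
\label{int}
\end{equation}
\end{proposition}

For $d=3$ this is a coordinate-free form of the conditions of \cite{FHK}, and the next lemma is implicit there. Note that the rational function $\beta$ on $Q\times Q$ does not change when $F$ is multiplied by a non-vanishing function. It determines $h|_{T\times T}$. So the second order jet of $X$ at a given point is equivalent to the pair $(Q,\beta)$.

\begin{lemma}\label{rigid}
If two integrable hypersurfaces have the same second order jet at a point where the symbol has rank at least three, then they coincide near this point.
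\end{lemma}

\proof

Represent both as graphs of functions $f$ over the same coordinate hyperplane. Triples with $g_{12}g_{13}g_{23}\ne0$ are dense in $Q^3$, so finitely many of them give a basis $\xi_1^2\otimes\xi_2^2\otimes\xi_3^2$ of $T^{\otimes3}$. The covectors involved are smooth points of $Q$, and can be continued holomorphically to all nearby symbols. Then (\ref{int}) expresses $f'''$ as a holomorphic function of $f'$ and $f''$, the same for both hypersurfaces. This determines all Taylor coefficients. \qed

Translate the point under consideration to $U=0$. For a symmetric matrix $b$, the map $U\mapsto U(1+bU)^{-1}=U-UbU+\dots$ belongs to $Sp(2d)$. Substituting it into $F$ preserves $g$ at the origin, and changes $h$ and $\beta$ there by the rule
\begin{equation}
h(P,P')\mapsto h(P,P')-F'(PbP'+P'bP), \qquad \beta\mapsto\beta+b.
\label{gauge}
\end{equation}

\begin{lemma}\label{lin}
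If an equation is integrable and, at one point, $\beta$ is the restriction of a symmetric bilinear form on $E$, then the equation is linearisable.
\end{lemma}

\proof

By (\ref{gauge}) we may assume $\beta=0$. Then $X$ has the same second order jet as its tangent hyperplane. A hyperplane satisfies (\ref{int}), so Lemma~\ref{rigid} applies. \qed

\section{Pfaffian equations}

\subsection{Geometric description}

Let $V=\C^{2d}$ consist of vectors $v=(x,y)$, with the symplectic form $\Omega(v,\tilde v)=x\cdot\tilde y-\tilde x\cdot y$. The matrix $U$ corresponds to the Lagrangian subspace $L_U=\{y=Ux\}$. Equip $V\oplus V$ with the quadratic form $(v',v'')\mapsto\Omega(v',v'')$. For every $L\in\Lambda$ the subspace $L\oplus L$ is maximal isotropic. Given another maximal isotropic subspace $\Pi$, put
$$
X_\Pi=\{L\in\Lambda:\ \Pi\cap(L\oplus L)\neq0\}.
$$
This construction commutes with $Sp(2d)$. The group $GL(2)$, which replaces $v',v''$ by their linear combinations, acts on the subspaces $\Pi$ without changing $X_\Pi$.

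A maximal isotropic subspace is specified by its projection $W$ to the $(x',x'')$-space and by a skew form on $W$, and these data are arbitrary. Parametrise $W$ as $\{(A^tz,B^tz)\}$ and let $C$ be the matrix of the form. Then
$$
\Pi=\Pi(A,B,C)=\{x'=A^tz,\quad x''=B^tz,\quad Ay''-By'+Cz=0\},
$$
and $\Pi\cap(L_U\oplus L_U)$ is identified with $\ker\Theta(U)$. Consequently, $\dim\Pi\cap(L\oplus L)$ has the parity of $\dim W$ for all $L$. We call $\Pi$ {\it even} if this parity is even. Thus Pfaffian equations are exactly the $X_\Pi$ with $\Pi$ even, and their class is $Sp(2d)$-invariant.

Let $F=\Pf\Theta$. A point of $X_\Pi$ is {\it regular} if the symbol of $F$ has rank at least three there. At such a point $N=\ker\Theta$ is two-dimensional, since otherwise $F'=0$. If $z_1,z_2$ is a basis of $N$, the differential of the Pfaffian is a non-zero multiple of $z_1^t\,\delta\Theta\,z_2$. Hence, up to a factor,
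\begin{equation}
g(\xi,\xi)=\det M(\xi), \qquad
M(\xi)=\begin{pmatrix} z_1\cdot A\xi & z_1\cdot B\xi\\ z_2\cdot A\xi & z_2\cdot B\xi\end{pmatrix}.
\label{symbol}
\end{equation}
In particular, $r\leq4$. In invariant terms, if $(v_1',v_1'')$, $(v_2',v_2'')$ is a basis of $\Pi\cap(L\oplus L)$, then the symbol is $v_1'v_2''-v_1''v_2'\in S^2L$.

\subsection{Integrability}

Lax pairs for (\ref{TED}) are given in \cite{KS}. What we need is integrability in the sense of Sect.~1, which for the heavenly equations goes back to \cite{FP, FK}.

At a regular point, a generic $\xi\in Q$ determines a unique number $\lambda=\lambda(\xi)$ with $M(\xi)(1,\lambda)^t=0$. Equivalently, $\psi=(A+\lambda B)\xi$ annihilates $N$, so that $\psi=\Theta w$ for a vector $w$ defined modulo $N$. By (\ref{symbol}), $g_{ij}\neq0$ implies $\lambda_i\neq\lambda_j$.

\begin{proposition}\label{Pfint}
Near a regular point a Pfaffian equation is integrable, and
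\begin{equation}
\beta_{ij}=\frac{w_i^t\,\Theta\,w_j}{\lambda_j-\lambda_i}.
\label{betaPf}
\end{equation}
\end{proposition}

\proof

Denote the right hand side by $\gamma_{ij}$. It is symmetric, and $w_i\cdot\psi_j=(\lambda_j-\lambda_i)\gamma_{ij}$. Fix $l$, and consider for $i\neq l$ the variation
$$
\delta U=\xi_l^2, \qquad \delta\xi_i=\gamma_{il}\xi_l, \qquad \delta\lambda_i=0, \qquad
\delta w_i=(\gamma_{il}-w_i\cdot B\xi_l)\,w_l .
$$
It is tangent to $X$, and
\begin{equation}
\delta\Theta=\psi_l(B\xi_l)^t-B\xi_l\,\psi_l^t.
\label{dTheta}
\end{equation}
We find
$$
\delta\psi_i=\gamma_{il}\big(\psi_l+(\lambda_i-\lambda_l)B\xi_l\big)=\delta(\Theta w_i).
$$
So the relation $\psi_i=\Theta w_i$ is preserved to first order. Pairing it with a basis of $N$, which varies holomorphically along $X$, we see that $M(\xi_i)(1,\lambda_i)^t=0$ is preserved too. Hence $\delta g_{ii}=0$, which means that $\gamma_{il}=\beta_{il}$.

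It follows that $\delta$ is the derivative $\partial_l$ defined by (\ref{GT}), and that $\partial_l\lambda_i=0$. For distinct $i,j,l$ we obtain
\begin{eqnarray*}
\partial_l(w_i\cdot\psi_j)&=&(\beta_{il}-w_i\cdot B\xi_l)(\lambda_j-\lambda_l)\beta_{jl}\\
&&+\ \beta_{jl}\big((\lambda_l-\lambda_i)\beta_{il}+(\lambda_j-\lambda_l)\,w_i\cdot B\xi_l\big)
\ =\ (\lambda_j-\lambda_i)\beta_{il}\beta_{jl}.
\end{eqnarray*}
This is (\ref{Darboux}). \qed

\subsection{Second order jets}

Let $g$ be any form of rank three or four. Write it as the determinant of a $2\times2$ matrix $M(\xi)$ of linear forms. The function $\lambda$ on $Q$ defined by $M(\xi)(1,\lambda)^t=0$ will be called a {\it spectral parameter}. Its level sets form a ruling of $Q$ by maximal isotropic subspaces. There is one ruling in rank three, and there are two in rank four. Spectral parameters with the same ruling differ by a M\"obius transformation. In suitable coordinates, with $k=(k^s)$ running over $K$, the cone $Q$ is parametrised as follows:
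\begin{eqnarray}
{\rm rank}\ 4: & \xi=(p,\lambda p,q,\lambda q,k), & 2g_{12}=(\lambda_2-\lambda_1)(p_1q_2-p_2q_1); \label{par4}\\
{\rm rank}\ 3: & \xi=(p,\lambda p,\lambda^2p,k), & 2g_{12}=p_1p_2(\lambda_2-\lambda_1)^2. \label{par3}
\end{eqnarray}

Let $\E$ be the space of functions on $Q$ of the form $x'\cdot\xi+\lambda\,x''\cdot\xi$. A basis of $\E$ consists of $k^s$ and $\lambda k^s$, together with $\lambda^ap,\ \lambda^aq$ ($0\le a\leq2$) in rank four, or $\lambda^ap$ ($0\le a\leq3$) in rank three. In both cases $\dim\E=2d-2$. So the map $(x',x'')\mapsto x'\cdot\xi+\lambda\,x''\cdot\xi$ has a two-dimensional kernel $N_\lambda$, spanned by the rows of $M$. We view elements of $\wedge^2\E$ as skew functions on $Q\times Q$.

\begin{proposition}\label{jets}
Fix a point of $\Lambda$, a symbol of rank three or four, and a spectral parameter $\lambda$. The formula
\begin{equation}
\beta(\xi_1,\xi_2)=\frac{\omega(\xi_1,\xi_2)}{\lambda_2-\lambda_1}
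\label{omega}
\end{equation}
defines a bijection between elements $\omega\in\wedge^2\E$ and those even $\Pi$ for which the point is regular, with the given symbol (up to a factor) and spectral parameter.
\end{proposition}

\proof

Place the point at $U=0$, so that $\Theta=C$, and regard $C$ as a form on $W$. By (\ref{symbol}), $\Pi$ has the required symbol and spectral parameter if and only if $N_\lambda\subset W$ and $\ker C=N_\lambda$. Such a $\Pi$ amounts to a subspace $W/N_\lambda\subset\E$ with a non-degenerate skew form on it. The value at $\xi$ of the function corresponding to $z$ is $z\cdot\psi$. So the numerator in (\ref{betaPf}) is, up to sign, the bivector inverse to this form. Finally, every element of $\wedge^2\E$ is a non-degenerate bivector on exactly one subspace of $\E$. \qed

\section{Classification of integrable equations}

\begin{theorem}
An equation (\ref{main}) of rank $r\geq3$ is integrable if and only if, near a generic point, it is equivalent to

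\noindent{\bf (i)} for $r=3$, an integrable three-dimensional equation in $x^1,x^2,x^3$, the other variables being parameters;

\noindent{\bf (ii)} for $r=4$, a Pfaffian equation (\ref{Pf});

\noindent{\bf (iii)} for $r\geq5$, the linear equation $u_{11}+\dots+u_{rr}=0$.
\end{theorem}

All of these equations are integrable. In case (i) the condition (\ref{int}) involves only the first three components of the $\xi_i$. Case (ii) is Proposition~\ref{Pfint}, and in case (iii) we have $h=\tau=0$. The rest of this section proves the converse.

Fix a point $U=0$ near which the rank of the symbol is constant. Multiply (\ref{int}) by $2g_{12}g_{13}g_{23}$. The result is a polynomial identity on $Q^3$, whose terms without an explicit factor $g_{12}$ are
$$
h_{12}\big(g_{23}^2h_{13}-2g_{13}g_{23}\,h(\xi_1\xi_2,\xi_3^2)+g_{13}^2h_{23}\big).
$$
Thus, on $Q^3$,
\begin{equation}
h_{12}\;h(\zeta^2,\xi_3^2)=g_{12}\cdot({\rm polynomial}), \qquad \zeta=g_{23}\xi_1-g_{13}\xi_2.
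\label{pole}
\end{equation}

\subsection{Equations of rank $r\geq4$}

Let $\Gamma$ be the set of orthogonal pairs $(\xi,\eta)\in Q\times Q$ that are independent modulo $K$. It is irreducible for $r\geq5$. For $r=4$ it has two components, one for each ruling. We say that $h$ vanishes on a component if $h(\xi^2,\eta^2)=0$ on it.

\begin{lemma}\label{comp}
For an integrable equation, $h$ vanishes on at least one component of $\Gamma$.
\end{lemma}

\proof

Suppose that $h$ does not vanish on a component $\Gamma'$. Since $\Gamma'\times Q$ is irreducible, (\ref{pole}) gives $h(\zeta^2,\xi_3^2)=0$ for all $(\xi_1,\xi_2)\in\Gamma'$ and $\xi_3\in Q$.

Take any $(\xi_1,\xi_3)\in\Gamma$, lying in the other component if $r=4$. The form induced on $\xi_1^\perp/(\C\xi_1+K)$ is non-degenerate, and $\xi_3$ gives a non-zero null vector of it. So there is $\xi_2\in Q\cap\xi_1^\perp$ with $g_{23}=1$. For $r=4$ the vectors $\xi_2,\xi_3$ represent the two null lines of this quotient, which belong to different rulings. In either case $(\xi_1,\xi_2)\in\Gamma'$. Now $\zeta=\xi_1$, whence $h_{13}=0$. For $r=4$ this is the assertion, and for $r\geq5$ it is a contradiction. \qed

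\begin{lemma}\label{bil}
If $r\geq4$ and $h$ vanishes on the whole of $\Gamma$, then $\beta$ is bilinear.
\end{lemma}

\proof

Fix $\xi\in Q\setminus K$. The quadratic form $\eta\mapsto h(\xi^2,\eta^2)$ vanishes on $Q\cap\xi^\perp$. The restriction of $g$ to the hyperplane $\xi^\perp$ has rank $r-2\geq2$, and so is square-free. Therefore
$$
h(\xi^2,\eta^2)=c\,g(\eta,\eta)-2g(\xi,\eta)\,\ell_\xi(\eta)
$$
for a constant $c$ and a linear form $\ell_\xi$. That is, $\beta(\xi,\eta)=\ell_\xi(\eta)$ for $\eta\in Q$. Choose a basis $\eta_a$ of $E$ in $Q\setminus K$. For generic $\xi\in Q$ the symmetry of $\beta$ gives $\ell_\xi(\eta_a)=\ell_{\eta_a}(\xi)$, so $\ell_\xi$ is linear in $\xi$. \qed

For $r\geq5$, Lemmas \ref{comp}, \ref{bil} and \ref{lin} prove (iii).

Let $r=4$. Choose the parametrisation (\ref{par4}) so that $h$ vanishes on the component $p_1q_2=p_2q_1$. Then
$$
h_{12}=-(p_1q_2-p_2q_1)\,\omega
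$$
for a skew polynomial $\omega$, and $\beta$ has the form (\ref{omega}). The polynomial $h_{12}$ is homogeneous quadratic in $(p_1,q_1,k_1)$, and in each of its monomials the degree in $\lambda_1$ is at most the degree in $(p_1,q_1)$. Hence $\omega$ is linear in $(p_1,q_1,k_1)$. Moreover, the coefficients of $p_1,q_1$ have degree at most two in $\lambda_1$, and those of $k_1$ have degree at most one. This says that $\omega\in\wedge^2\E$. By Propositions \ref{Pfint} and \ref{jets} there is an integrable Pfaffian equation with the same second order jet as $X$. Lemma~\ref{rigid} proves (ii).

\subsection{Equations of rank three}

Write (\ref{par3}) as $\xi=p\,v(\lambda)+k$, where $v(\lambda)=(1,\lambda,\lambda^2,0)$. The derivative of a family of forms of constant rank vanishes on the kernel, so
\begin{equation}
h(kk',P)=0 \qquad (k,k'\in K,\ P\in T).
\label{KK}
\end{equation}
Hence $h(\xi^2,P)=p^2h(v^2,P)+2p\,h(kv,P)$ for $P\in T$.

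Set $p_1=p_2=p_3=1$, $\varepsilon=\lambda_2-\lambda_1$ and $s=\lambda_1-\lambda_3$. Then $2\zeta=(s+\varepsilon)^2\xi_1-s^2\xi_2$. Its $K$-component is $s^2(k_1-k_2)+O(\varepsilon)$. The remaining part is $\varepsilon s\,\eta+O(\varepsilon^2)$, where $\eta=(2,\ \lambda_1+\lambda_3,\ 2\lambda_1\lambda_3,\ 0)$. By (\ref{KK}),
$$
2h(\zeta^2,\xi_3^2)=\varepsilon s^3\,h\big((k_1-k_2)\eta,\ \xi_3^2\big)+O(\varepsilon^2).
$$
On the other hand, the right hand side of (\ref{pole}) is $O(\varepsilon^2)$. As $\lambda_1$ varies, the vectors $\eta$ span $\xi_3^\perp$ modulo $K$. So at least one of the following holds:

\medskip

\noindent{\bf (A)} $h(k\eta,\xi^2)=0$ for all $k\in K$, generic $\xi\in Q$, and all $\eta\in\xi^\perp$;

\noindent{\bf (B)} $h_{12}=0$ whenever $\lambda_1=\lambda_2$.

\begin{lemma}
Condition (A) holds in any case.
\end{lemma}

\proof

Assume (B). Then $h_{12}=-p_1p_2(\lambda_2-\lambda_1)\,\omega$ for a skew polynomial $\omega$, linear in $(p_1,k_1)$. The coefficient of $p_1$ has degree at most three in $\lambda_1$, and those of $k_1$ have degree at most one. Thus $\omega\in\wedge^2\E$ and (\ref{omega}) holds. As in Sect.~4.1, $X$ is a Pfaffian equation near our point.

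Since the rank is three, the linear map $\xi\mapsto M(\xi)$ has kernel $K$, and the determinant is non-degenerate on its three-dimensional image. Let $k$ and $z$ be local sections of $K$ and $N$ over $X$. Let $\delta$ be the derivative along $\xi^2$ for a generic $\xi\in Q$. From $\Theta z=0$ and (\ref{dTheta}) we get $\delta z=-(z\cdot B\xi)\,w$ modulo $N$. Differentiating $z\cdot Ak=z\cdot Bk=0$ gives
$$
z\cdot A\,\delta k=(z\cdot B\xi)(w\cdot Ak), \qquad z\cdot B\,\delta k=(z\cdot B\xi)(w\cdot Bk).
$$
So both columns of $M(\delta k)$ are proportional to the second column of $M(\xi)$. Matrices with this property form a plane on which the determinant vanishes. The image of $M$ contains no such plane, so it meets this one only in the line through $M(\xi)$. Therefore $\delta k\in\C\xi+K$. Differentiating $g(k,\eta)=0$ with $\eta$ constant, we obtain $h(k\eta,\xi^2)=-g(\delta k,\eta)$. This vanishes for $\eta\in\xi^\perp$. \qed

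By (A) we can write $h(k\eta,\xi^2)=g(\eta,\xi)\,c(k,\xi)$ for all $\eta\in E$. Take $\eta=(0,0,1,0)$ and $\eta=(1,0,0,0)$, for which $2g(\eta,\xi)$ equals $p$ and $\lambda^2p$. We see that, as functions of $\xi$, both $c$ and $\lambda^2c$ lie in the span of $\lambda^ap$ ($a\leq4$) and $\lambda^ak^s$ ($a\leq2$). Hence $c$ is linear in $\xi$.

Next take $\eta=v(\tilde\lambda)$ and $\xi=v(\lambda)+k'$. The terms linear in $k'$ give
$$
2h\big(k\,v(\tilde\lambda),\ k'v(\lambda)\big)=g\big(v(\tilde\lambda),v(\lambda)\big)\,c(k,k'),
$$
so $c$ is symmetric on $K\times K$. Extend $c$ to a symmetric bilinear form $b$ on $E$. The transformation (\ref{gauge}) subtracts $g(\eta,\xi)\,b(k,\xi)$ from $h(k\eta,\xi^2)$. After it we have
\begin{equation}
h(k\eta,P)=0 \qquad (k\in K,\ \eta\in E,\ P\in T).
\label{cyl}
\end{equation}

Let $F_0$ be the restriction of $F$ to matrices supported in the upper left $3\times3$ block. It satisfies (\ref{int}), as one sees by taking the $\xi_i$ in the span of the first three coordinate covectors. Thus $F_0=0$ is integrable, both in three and in $d$ variables. By (\ref{cyl}), as an equation in $d$ variables it has the same second order jet as $X$. Lemma~\ref{rigid} proves (i), and with it Theorem~1. \qed

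We record a by-product.

\begin{lemma}\label{rank3}
A Pfaffian equation of rank three is linearisable.
\end{lemma}

\proof

It satisfies (B) by (\ref{omega}), and (B) is preserved by (\ref{gauge}). After the normalisation (\ref{cyl}), and with $p_1=p_2=1$, the function $h_{12}$ is a symmetric polynomial in $\lambda_1,\lambda_2$ of degree at most four in each. Since it vanishes on the diagonal, it is divisible by $(\lambda_2-\lambda_1)^2$. So $\beta$ is bilinear, and Lemma~\ref{lin} applies. \qed

\section{Normal forms and examples}

Two pencils $(A,B)$ of $2n\times d$ matrices will be called {\it equivalent} if they are related by a transformation $(A,B)\mapsto(GAH,GBH)$ with invertible $G,H$, combined with an invertible linear substitution of $A,B$. A pencil is {\it admissible} if $\rk(tA-sB)$ equals $2n$ for generic $(s:t)\in\mathbb{P}^1$ and exceeds $n$ for every $(s:t)$.

\begin{theorem}
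The assignment
\begin{equation}
(A,B)\ \longmapsto\ \Pf\,(AUB^t-BUA^t)=0
\label{nf}
\end{equation}
is a bijection between equivalence classes of admissible $2n\times d$ pencils with $n\geq2$ and equivalence classes of non-linearisable integrable equations of rank four in $d$ dimensions.
\end{theorem}

By Kronecker's theorem, a pencil of generic rank $2n$ is a direct sum of Jordan blocks and of $d-2n$ Kronecker blocks of sizes $\nu\times(\nu+1)$, $\nu\geq0$. It is admissible if and only if no eigenvalue occurs in more than $n-1$ Jordan blocks.

We use the Jordan-Kronecker theorem \cite{Thompson} in the following form. Every pair of skew forms on a complex vector space is congruent to a pair
\begin{equation}
z\cdot A\tilde y-\tilde z\cdot Ay, \qquad z\cdot B\tilde y-\tilde z\cdot By
\label{JK}
\end{equation}
of forms in the variables $(z,y)$, where $(A,B)$ is a direct sum of Jordan blocks and of Kronecker blocks $\nu\times(\nu+1)$. The blocks are unique up to order. This theorem was applied to two-component Monge-Amp\`ere systems in \cite{DFKN}.

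\subsection{Classification of the subspaces $\Pi$}

For $e=(s:t)\in\mathbb{P}^1$ put $Z_e=\{v\in V: (sv,tv)\in\Pi\}$. If $\Pi=\Pi(A,B,0)$, then $Z_e$ is isomorphic to $\ker(tA-sB)^t\oplus\ker(tA-sB)$. Hence
\begin{equation}
\dim Z_e=d+2n-2\rk(tA-sB).
\label{Ze}
\end{equation}

\begin{lemma}\label{Pi}
Every even $\Pi$ can be brought by $GL(2)\times Sp(2d)$ to the form $\Pi(A,B,0)$, where $(A,B)$ is a $2n\times d$ pencil of generic rank $2n$. This pencil is unique up to equivalence.
\end{lemma}

\proof

Using $GL(2)$, assume that $\dim Z_e$ is minimal at $e=(0:1)$, and write $Z=Z_{(0:1)}$. The isotropy of $\Pi$ gives $\Omega(Z_e,Z_{e'})=0$ for $e\neq e'$. By minimality, $Z_e$ is continuous at $(0:1)$, so $Z$ is isotropic. Since $\Pi=\Pi^\perp$, the projection of $\Pi$ to the first summand of $V\oplus V$ is $Z^\perp$. On $Z^\perp$ define
$$
\Sigma(v',\tilde v)=\Omega(v'',\tilde v), \qquad {\rm where}\ (v',v'')\in\Pi .
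$$
This is a well-defined skew form, and $\Pi$ is recovered from $(Z^\perp,\Sigma)$ by the same formula. By Witt's extension theorem, the $Sp(2d)$-orbit of $\Pi$ determines, and is determined by, the congruence class of the pair $(\Omega|_{Z^\perp},\Sigma)$.

The kernel of $\Omega|_{Z^\perp}$ is $Z$, and the kernel of $\Sigma-t\,\Omega|_{Z^\perp}$ is $Z_{(1:t)}$. So $\Omega|_{Z^\perp}$ has the maximal rank in the pencil. Bring the pair to the form (\ref{JK}). The number of Kronecker blocks is $\dim Z$, and the space has dimension $2d-\dim Z$. Thus $A$ has $d$ columns and $d-\dim Z$ rows, and its rows are independent.

For the subspace $\Pi(A,B,0)$ we have $Z^\perp=\{(A^tz,y)\}$, and the two forms are exactly (\ref{JK}). Hence $\Pi$ lies in the orbit of $\Pi(A,B,0)$. The number of rows is even because $\Pi$ is even. Uniqueness follows from the uniqueness of the blocks, since $GL(2)$ acts on $\Pi(A,B,0)$ by linear substitutions of $A,B$. \qed

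\begin{lemma}\label{adm}
The set $X_\Pi$ has a regular point if and only if the pencil of $\Pi$ is admissible. In this case the polynomial in (\ref{nf}) is irreducible, and regular points are dense in its zero locus.
\end{lemma}

\proof

The complement of the chart $\{L_U\}$ in $\Lambda$ is a hypersurface whose symbol has rank one. So if regular points exist, some of them lie in this chart.

Suppose that a member of the pencil, say $B$, has rank at most $n$. Then $\ker B^t$ has dimension at least $n$ and is isotropic for $\Theta$. At a regular point it must meet $N$, because $\Theta$ is non-degenerate on the $(2n-2)$-dimensional space $\C^{2n}/N$. We can then make one entry of $M$ zero. So $\det M$ factorises, a contradiction.

Conversely, by (\ref{Ze}) admissibility means that $\dim Z_e\leq d-2$ for all $e$. Note also that $\dim Z_e\equiv d \pmod 2$. We find a regular point by induction on $d$. For $d=3$ the only admissible pencil is the Kronecker block $2\times3$, which gives $u_{13}-u_{22}=0$.

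Let $d\geq4$. Choose $v\in V$ outside all $Z_e$, and outside all $Z_e^\perp$ with $\dim Z_e=d-2$. This is possible, since these subspaces have codimension at least two and depend on one parameter. Put $V'=v^\perp/\C v$ and $J=\C v\oplus\C v$. Let $\Pi'$ be the image of $\Pi\cap J^\perp$ in $J^\perp/J=V'\oplus V'$; it is maximal isotropic. The choice of $v$ gives $\Pi\cap J=0$. So for every Lagrangian $L\ni v$, with $L'=L/\C v$, the projection
$$
\Pi\cap(L\oplus L)\ \to\ \Pi'\cap(L'\oplus L')
$$
is an isomorphism. In particular, $\Pi'$ is even.

We claim that the spaces $Z'_e$ of $\Pi'$ have dimension at most $d-3$. By $GL(2)$-invariance take $e=(0:1)$. Then $Z'_e$ is an image of the space of pairs $(cv,\tilde v)\in\Pi$ with $\tilde v\in v^\perp$. If $v\notin Z_e^\perp$, then $c=0$ and $\tilde v\in Z_e\cap v^\perp$, so $\dim Z_e'\leq\dim Z_e-1\le d-3$. If $v\in Z_e^\perp$, then $\dim Z_e\leq d-4$ by the choice of $v$ and by parity, so $\dim Z'_e\leq\dim Z_e+1\leq d-3$.

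By induction $X_{\Pi'}$ has a regular point $L'$. Its symbol is the image of the symbol at $L$ under the map $S^2L\to S^2L'$. Hence $L$ is regular too.

It remains to prove irreducibility. The polynomial $F=\Pf\Theta$ has degree at most one along each direction $\xi^2$, since the corresponding increment of $\Theta$ has rank at most two. If $F=F_1F_2$, then for each $\xi$ one of the factors is annihilated by the derivative along $\xi^2$. As $E$ is not a union of two proper algebraic subsets, the same factor is annihilated for all $\xi$. That factor is constant. \qed

\subsection{Proof of Theorem 2}

By Theorem~1 and Lemmas \ref{Pi} and \ref{adm}, every integrable equation of rank four is equivalent to (\ref{nf}) for an admissible pencil. If $n=1$, the equation is linear.

Conversely, an admissible pencil gives an integrable equation, by Lemma~\ref{adm} and Proposition~\ref{Pfint}. Suppose that it is linearisable. Transform it to a hyperplane with a regular point at $U=0$. There $\beta=0$, so $\omega=0$, and the proof of Proposition~\ref{jets} gives $\dim W=2$ and $C=0$. This $2\times d$ pencil has generic rank two, since otherwise $\det M$ would factorise. The uniqueness in Lemma~\ref{Pi} now gives $n=1$. Thus for $n\geq2$ the equation is not linearisable. By Lemma~\ref{rank3} its rank is four.

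Equivalent pencils clearly give equivalent equations. Suppose finally that two admissible pencils with $n\geq 2$ give equivalent equations. After applying an element of $Sp(2d)$ to one of them, we have subspaces $\Pi,\tilde\Pi$ whose hypersurfaces share an open piece. By Lemma~\ref{adm} this piece contains a point which is regular for both and where the symbol has rank four. Each of $\Pi,\tilde\Pi$ defines a spectral parameter there, and hence a ruling of $Q$.

By (\ref{par4}) and (\ref{omega}), $h$ vanishes on the component of $\Gamma$ opposite to the ruling of a spectral parameter so defined. If the two rulings were different, $h$ would vanish on all of $\Gamma$, and the equation would be linearisable by Lemmas \ref{bil} and \ref{lin}. So the rulings coincide, and using $GL(2)$ we can make the two spectral parameters equal. Proposition~\ref{jets} gives $\Pi=\tilde\Pi$. By Lemma~\ref{Pi} the pencils are equivalent. \qed

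\subsection{Examples}

We may take $A=(I\ \ 0)$. The rows of $B$ are then constant vector fields $B_1,\dots,B_{2n}$, and $\Theta_{ij}=\partial_{x^i}B_ju-\partial_{x^j}B_iu$. For $d=4$ and $d=5$ only $n=2$ is possible. The equation reads
$$
\Theta_{12}\Theta_{34}-\Theta_{13}\Theta_{24}+\Theta_{14}\Theta_{23}=0,
$$
and each eigenvalue has a single Jordan block.

\medskip

\noindent{\bf Example 1.} For $d=4$ the sizes of the Jordan blocks form one of the five partitions of $4$. Only $(1,1,1,1)$ carries a parameter, the cross-ratio of the eigenvalues. This agrees with the five non-linear normal forms of \cite{DF}.

\medskip

\noindent{\bf Example 2.} For $d=5$ there is one Kronecker block $\nu\times(\nu+1)$. If $\nu=0$, the equation is four-dimensional. Otherwise there are at most three eigenvalues, and we obtain exactly seven equations. In the table, $\partial_a=\partial_{x^a}$.
$$
\begin{array}{c|c|l}
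\nu & {\rm Jordan\ blocks} & (B_1,B_2,B_3,B_4)\\ \hline
4 & {\rm none} & (\partial_2,\ \partial_3,\ \partial_4,\ \partial_5)\\
3 & (1) & (\partial_2,\ \partial_3,\ \partial_5,\ 0)\\
2 & (1,1) & (\partial_2,\ \partial_5,\ 0,\ \partial_4)\\
2 & (2) & (\partial_2,\ \partial_5,\ \partial_4,\ 0)\\
1 & (1,1,1) & (\partial_5,\ 0,\ \partial_3,\ -\partial_4)\\
1 & (2,1) & (\partial_5,\ \partial_3,\ 0,\ \partial_4)\\
1 & (3) & (\partial_5,\ \partial_3,\ \partial_4,\ 0)
\end{array}
$$
The first of them is
$$
(u_{13}-u_{22})(u_{35}-u_{44})-(u_{14}-u_{23})(u_{25}-u_{34})+(u_{15}-u_{24})(u_{24}-u_{33})=0.
$$

\section{$Sp(2d)$-action on the moduli spaces}

Write the equation as $u_{dd}=f$, where $f$ depends on the other second derivatives. By Lemma~\ref{rigid}, an integrable equation is determined by the values of $f$, $f'$ and $f''$ at a fixed point. Following \cite{FHK}, we define the moduli space $\M_r$ as the set of these values for all integrable equations whose symbol has constant rank $r$ near that point. Orbits are the equivalence classes in $\M_r$.

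\begin{theorem}
For $3\leq r\leq d$ the moduli space $\M_r$ is irreducible, and
$$
\dim\M_3=\frac{(d+3)(d+4)}{2}, \qquad \dim\M_4=2d^2-d-3,
$$
$$
\dim\M_r=\frac{d(d+1)}{2}+rd-\frac{r(r-1)}{2} \qquad (r\geq5).
$$
The space $\M_3$ has an open orbit, and for $r\geq5$ the space $\M_r$ is a single orbit. For odd $d$ the space $\M_4$ has an open orbit, generated by
\begin{equation}
\Pf\,(u_{i,j+1}-u_{i+1,j})_{i,j=1}^{d-1}=0.
\label{odd}
\end{equation}
For even $d$ the generic orbits in $\M_4$ have codimension $d-3$. They are generated by
\begin{equation}
\Pf\,\big((a_i-a_j)u_{ij}\big)_{i,j=1}^{d}=0,
\label{even}
\end{equation}
and the set of $d$ distinct points $a_i\in\mathbb{P}^1$, up to M\"obius transformations, is a complete invariant.
\end{theorem}

\proof

The value of $f$ and a normalised symbol of rank $r$ account for $rd-r(r-1)/2$ parameters. It remains to count the possible functions $\beta$.

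For $r\geq5$, $\beta$ is a symmetric bilinear form, and every such form occurs by (\ref{gauge}). This adds $d(d+1)/2$ parameters. All these equations are equivalent by Theorem~1.

Let $r=3$. By (\ref{gauge}) and (\ref{cyl}), $\beta$ is the sum of a symmetric bilinear form and of the function $\beta$ of a three-dimensional equation, pulled back from $E/K$. By \cite[Theorem 1]{FHK}, every three-dimensional second order jet with non-degenerate symbol belongs to an integrable equation. So the second summand ranges over a vector space of dimension $15$. The two spaces of summands intersect in the $6$-dimensional space of bilinear forms on $E/K$. The total is
$$
3d-3+\frac{d(d+1)}{2}+15-6=\frac{(d+3)(d+4)}{2}.
$$
The open orbit in three dimensions \cite[Theorem 5]{FHK} gives an open set of second summands, and hence an open orbit in $\M_3$. In both cases considered so far, $\M_r$ is a vector bundle over an irreducible base.

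Let $r=4$. By Theorem~1 and Proposition~\ref{jets}, for each symbol and each of its two rulings $\beta$ ranges over a copy of $\wedge^2\E$. Hence
$$
\dim\M_4=4d-6+\binom{2d-2}{2}=2d^2-d-3.
$$
Moreover, $\M_4$ is the image of the variety of data (value of $f$, $N_\lambda$, $\omega$). This variety is irreducible, since $N_\lambda$ runs over an open subset of a Grassmannian, and these data determine $\Pi$. So a $GL(2)\times Sp(2d)$-invariant Zariski open condition on $\Pi$ holds for a generic point of $\M_4$ as soon as it holds for one equation of rank four.

For odd $d$ take the condition that $\dim Z_e\leq1$ for all $e$. By (\ref{Ze}) it says that the pencil is a single Kronecker block $(d-1)\times d$. This pencil is admissible and gives (\ref{odd}).

For even $d$ consider the determinant of the map $\Pi\to V$, $(v',v'')\mapsto tv'-sv''$. It is a binary form in $(s,t)$, which vanishes exactly where $Z_e\neq0$. By Lemma~\ref{Pi} and (\ref{Ze}), it is either identically zero or has at most $d$ distinct roots. So having $d$ distinct roots is an open condition. It says that the pencil is equivalent to $A=I$, $B={\rm diag}(a_1,\dots,a_d)$ with distinct $a_i$. This pencil is admissible and gives (\ref{even}). By Theorem~2, the generic orbits are the fibres of a dominant rational map from $\M_4$ to the $(d-3)$-dimensional space of sets $\{a_i\}$ modulo M\"obius transformations. \qed

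For $d=4$ the equation (\ref{even}) is the general heavenly equation of \cite{DF}, which was obtained from (\ref{TED}) by the same reduction in \cite{KS}.

\section{Concluding remarks}

The following questions are not answered here.

\medskip

\noindent --- All results concern the complex case. For a real-analytic equation they apply to its complexification. A list of real forms in Theorem~2 would require the real counterpart of Lemma~\ref{Pi}.

\medskip

\noindent --- For $r\leq2$ any three characteristic covectors contain an orthogonal pair, so the system (\ref{GT}) is not defined for $m\geq 3$. Equations with a reducible dispersion relation need a different definition of integrability.

\medskip

\noindent --- The normal forms of Theorem~2 are pairwise inequivalent under $Sp(2d)$. We have not investigated whether some of them are related by more general contact or B\"acklund transformations.

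\end{document}
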